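\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\I}{\mathrm i}
\newcommand{\muT}{\mu_{\rm Th}}
\newcommand{\muMV}{\mu_{\rm MV}}
\newcommand{\Teich}{Teichm\"uller\ }
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[A short proof that Thurston measure is stationary]
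{A short proof that Thurston measure is stationary\\ with exponential Teichm\"uller moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furstenberg realized the Lebesgue measure class on the boundary of a symmetric space by a random walk on a lattice. Eskin and Rafi recently obtained the corresponding theorem for the mapping class group and Thurston measure, with an exponential moment in the \Teich metric. We give a short proof of their theorem. It rests on one contraction inequality for intersection numbers, which we prove by compactness, and on the Eskin--Masur recurrence inequality.
\end{abstract}

\maketitle

\section{Introduction}

A random walk on a group of isometries often converges to a boundary, and the law of its limit is a stationary measure. The inverse problem asks which boundary measures arise in this way. Furstenberg \cite{Fur71} showed that, for a lattice in a semisimple Lie group, the smooth measure class does.

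\subsection*{Boundaries and random walks}
Let $S$ be an oriented surface of genus $g$ with $p$ punctures, where $3g-3+p>0$ and $(g,p)\ne(1,1)$. Write $\Mod$ for its mapping class group, $(\cT,d_\cT)$ for its \Teich space, and $\MF$ for its space of measured foliations, which has dimension
\[
w=6g-6+2p\ge2 .
\]
A measure $\nu$ on the Thurston boundary $\PMF$ is \emph{stationary} for a probability measure $\mu$ on $\Mod$ if it equals $\mu*\nu=\sum_\gamma\mu(\gamma)\gamma_*\nu$. By a theorem of Kaimanovich and Masur \cite[Theorem~2.2.4]{KM96}, there is exactly one stationary probability measure whenever the support of $\mu$ generates a non-elementary subgroup. See \cite[Remark~3.3]{Gad14} for punctured surfaces.

\subsection*{Main theorem}
Let $\rho\colon\MF\to\R_{\ge0}$ be continuous, homogeneous of degree one, and zero only at $0$. The Thurston measure $\muT$ induces the probability measure
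\[
\nu_\rho(E)=\frac{\muT\{x:[x]\in E,\ \rho(x)\le1\}}{\muT\{x:\rho(x)\le1\}},\qquad E\subset\PMF .
\]
Call $\rho$ \emph{regular} if it is locally Lipschitz in train-track coordinates away from $0$. The piecewise smooth functions considered in \cite{ER26} are regular.

\begin{theorem}[Eskin--Rafi {\cite[Theorem~1.1]{ER26}}]\label{thm:main}
For every regular $\rho$ there are a probability measure $\mu$ on $\Mod$ and a number $a>0$ such that $\mu*\nu_\rho=\nu_\rho$ and
\[
\sum_{\gamma\in\Mod}\mu(\gamma)\,e^{a\,d_\cT(P,\gamma P)}<\infty\qquad\text{for all }P\in\cT .
\]
The support of $\mu$ generates a non-elementary semigroup, and $\mu$ has no other stationary probability measure on $\PMF$.
\end{theorem}

The purpose of this paper is to give a simpler proof. The support of the measure we construct generates all of $\Mod$ as a semigroup.

\subsection*{Historical remarks and prior work}
Following Connell and Muchnik \cite{CM07}, Eskin and Rafi write the constant function as a positive sum of \emph{spikes}, that is, of Radon--Nikodym derivatives of mapping classes. They need sharp Lipschitz estimates for spikes in a specially built boundary metric. Their tools include the Avila--Gou\"ezel--Yoccoz and Hodge norms, Gauss--Manin transport, a closing lemma, a thin-triangle theorem and exponential mixing.

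None of these is used here. Apart from Kaimanovich--Masur's uniqueness theorem and the classical facts in Section~\ref{sec:prelim}, we quote only the recurrence inequality of Eskin--Masur and Athreya (Theorem~\ref{thm:EM}), which is also an input to \cite{ER26}.

Several ideas are borrowed. Spikes come from \cite{CM07,ER26}, and the norm on differences of intersection functions comes from \cite[Section~6]{ER26}, where it is used to bound Gauss--Manin transport. Our contraction inequality for this norm is an analogue of Forni's for the Hodge norm \cite{For02}. Its consequence, Lemma~\ref{lem:good}(c), has the same shape as an estimate of Arana-Herrera \cite[Theorem~1.1]{Ara21} that was proved by flat geometry. Lemma~\ref{lem:fellow} is in the spirit of Minsky \cite{Min96}, and the counting by shadows is Sullivan's method \cite{Sul79}. The last step removes a fixed multiple of the target measure whenever possible and restarts with the rest. This is the pattern of Lyons--Sullivan discretization \cite{LS84} and of Young's coupling \cite{You99}, and we control it by a drift inequality as in \cite{MT93}.

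\subsection*{Outline of the proof}
We measure the irregularity of a positive Lipschitz function $f$ on $\PMF$ by a number $N(f)$, essentially $\Lip(f)/\min f$. Proposition~\ref{prop:step} says that if $N(f)=L$ is large, then $f$ is a sum of translates of functions with $N\le L^{1/2}$ and a remainder. The remainder is less regular than $f$, but only polynomially so, and its mass is polynomially small. Once $N$ is bounded, a definite multiple of the density of $\nu_\rho$ can be subtracted. Iterating these two moves proves the theorem (Section~\ref{sec:measure}).

The pieces in this decomposition need not be close to spikes, and this is the source of the simplification. We take them from a partition of unity, adding a very small spike to each so that it is positive everywhere (Section~\ref{sec:spikes}). For mapping classes of displacement $R$, every estimate may then lose a factor $e^{\epsilon R}$. Section~\ref{sec:good} derives estimates of this quality from the contraction inequality of Section~\ref{sec:contraction}, for geodesics that often visit a compact set. Appendix~\ref{app} shows that most geodesics do.

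\subsection*{Order of choosing the constants}
The surface and a base point $P\in\cT$ are fixed. Proposition~\ref{prop:LD} gives a time step $\tau$ and a set $K$, and Proposition~\ref{prop:contraction} then gives a rate $\kappa$. We work at distance $R=4Mn\tau$, where $M$ and $n$ are large integers. All losses have the form $e^{Cn}$ with $C$ \emph{independent of $M$}. In the proof of Proposition~\ref{prop:step} we fix $M$ large enough to overcome them, and take $n$ proportional to $\log L$. The function $\rho$ enters only in Section~\ref{sec:measure}.

\section{Preliminaries}\label{sec:prelim}

This section places $\MF$ inside a normed vector space, collects what we need about quadratic differentials, and restates stationarity in terms of functions. For background on $\MF$, including the minimality of the action of $\Mod$ on $\PMF$, see \cite{FLP79,PH92}.

\subsection*{Extremal length and \Teich distance}
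The intersection number $\I(x,y)$ and the function $\|x\|_X=\sqrt{\Ext_X(x)}$ are continuous in $x,y\in\MF$ and $X\in\cT$, and the spheres $\{\|x\|_X=1\}$ are compact. Minsky's inequality \cite[Lemma~5.1]{Min93} and Kerckhoff's formula \cite{Ker80} read
\begin{equation}\label{eq:MK}
\I(x,y)\le\|x\|_X\|y\|_X,\qquad e^{d_\cT(X,Y)}=\max_{y\ne0}\frac{\|y\|_Y}{\|y\|_X}.
\end{equation}
Let $F_+(q)$ and $F_-(q)$ be the vertical and horizontal foliations of a quadratic differential $q$ on $X$. The area of $q$ equals $\I(F_+,F_-)=\|F_\pm\|_X^2$, and each $y\ne0$ is the vertical foliation of a unique differential $q_y$ on $X$ \cite{HM79,Gar84}. Hence $\|x\|_X=\max_y\I(x,y)/\|y\|_X$.

Identify $x\in\MF$ with the function $\I(x,\cdot)$. Then $\|\cdot\|_X$ extends to the norm
\[
\|v\|_X=\max_{y\ne0}\frac{|v(y)|}{\|y\|_X}
\]
on the vector space of continuous functions $v\colon\MF\to\R$ that are homogeneous of degree one. Differences of foliations are always taken in this space. By \eqref{eq:MK},
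\begin{equation}\label{eq:change}
\|v\|_Y\le e^{d_\cT(X,Y)}\|v\|_X .
\end{equation}
Write $\|\cdot\|=\|\cdot\|_P$. A mapping class acts linearly, with $\|\gamma^{-1}v\|=\|v\|_{\gamma P}$. Its operator norm is attained on $\MF$ and equals
\[
\|\gamma\|=\|\gamma^{-1}\|=e^{d_\cT(P,\gamma P)} .
\]
We identify $\PMF$ with $\{x\in\MF:\|x\|=1\}$ and write $[x]=x/\|x\|$. The metric $\|x-y\|$ induces the usual topology on $\PMF$. Its diameter is at most $1$, since intersection numbers are nonnegative. Lipschitz constants on $\PMF$ refer to this metric.

\subsection*{\Teich geodesics and horocycles}
Put
$g_t=\left(\begin{smallmatrix}e^t&0\\0&e^{-t}\end{smallmatrix}\right)$ and
$u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, so that $g_tu_s=u_{e^{2t}s}g_t$.
When a unit-area differential $q$ is understood, $X_t$ is the surface underlying $g_tq$, and $F_\pm=F_\pm(q)$. We have
\[
F_\pm(g_tq)=e^{\pm t}F_\pm,\qquad \|F_\pm\|_{X_t}=e^{\mp t},\qquad \I(F_+,F_-)=1 .
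\]
The next lemma is the equality case in Kerckhoff's formula.

\begin{lemma}\label{lem:equality}
If $\tau>0$, $\|y\|_{X_0}=1$ and $\|y\|_{X_\tau}=e^\tau$, then $y=F_-$.
\end{lemma}

\begin{proof}
By \eqref{eq:MK}, $\Ext_{X_t}(y)=e^{2t}$ on $[0,\tau]$. Gardiner's formula \cite{Gar84} gives the derivative at $0$ as $-2\operatorname{Re}\int q_y\,\bar q/|q|$. Since $\int|q_y|=1$, the meromorphic function $q_y/q$ is real and nonpositive. It is therefore constant, and $q_y=-q$.
\end{proof}

The horocycle flow fixes $F_-$ and satisfies
\begin{equation}\label{eq:shear}
\|F_+(u_sq)-F_+(q)\|\le|s|\,\|F_-(q)\| .
\end{equation}
Indeed, for a simple closed curve $\alpha$, the numbers $\I(F_+,\alpha)$ and $\I(F_-,\alpha)$ are the infima of $\int|dx|$ and $\int|dy|$ over its homotopy class, and a flat geodesic representative realizes both. Thus $\I(F_+(u_sq),\alpha)\le\I(F_+,\alpha)+|s|\,\I(F_-,\alpha)$. Exchanging $q$ and $u_sq$, and using the density of weighted curves, gives \eqref{eq:shear}.

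\subsection*{Period coordinates}
The map $(F_+,F_-)$ is a homeomorphism from the space of nonzero marked quadratic differentials onto the open set of filling pairs in $\MF\times\MF$ \cite{GM91}. Let $\cQ$ be the principal stratum, the open set of differentials with simple zeros and a simple pole at each puncture. Let $\cQ_1$ be its unit-area locus. A subset of $\cQ_1$ is \emph{$\Mod$--compact} if it is the $\Mod$--orbit of a compact set.

The edge vectors of a triangulation by saddle connections, subject to the real linear relations given by the triangles, provide local coordinates $\xi+\sqrt{-1}\,\zeta\in\mathbb C^w$ on $\cQ$; see \cite{MS91}. Lebesgue measure in these coordinates is the $\mathrm{SL}_2(\R)$--invariant Masur--Veech measure $\muMV$. Up to a constant, it is the pullback of $\muT\times\muT$ under $(F_+,F_-)$; see \cite[Lemma~4.3]{Mir08} and \cite{ABC23}.

\begin{lemma}\label{lem:linear}
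Let $q\in\cQ$. There is a homeomorphism $h$ from an open subset of $\R^w$ onto a neighborhood of $F_-(q)$ such that $\zeta\mapsto\I(x,h(\zeta))$ is linear for every $x$ near $F_+(q)$.
\end{lemma}

\begin{proof}
If two differentials near $q$ have the same $\xi$, then the map between them that is affine on each triangle preserves $|dx|$. So $F_+$ depends only on $\xi$, and likewise $F_-=h(\zeta)$ depends only on $\zeta$. Both maps are open embeddings, because their product is one. Finally, $\I(F_+,F_-)$ is the sum of the areas of the triangles, which is bilinear in $(\xi,\zeta)$.
\end{proof}

\subsection*{The stationarity equation}
Let $\nu$ be the measure $\nu_\rho$ for $\rho=\|\cdot\|$. It has full support, and $\int f$ will mean $\int f\,d\nu$. Thurston measure is homogeneous of degree $w$, so $d\nu_\rho/d\nu$ is a constant multiple of $\rho^{-w}$. It is also $\Mod$--invariant, so $\gamma_*(f\nu)=(\gamma_*f)\nu$, where
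\begin{equation}\label{eq:action}
(\gamma_*f)(x)=\|\gamma^{-1}x\|^{-w}f([\gamma^{-1}x]),\qquad x\in\PMF .
\end{equation}

A \emph{density} is a strictly positive Lipschitz function on $\PMF$, not necessarily of integral one. The action \eqref{eq:action} takes densities to densities and preserves integrals. Set
\[
N(f)=\max\Big\{1,\ \frac{\Lip f}{\min f}\Big\}.
\]
This number is unchanged when $f$ is rescaled, and
\begin{equation}\label{eq:N}
\Big|\frac{f(y)}{f(x)}-1\Big|\le N(f)\,\|x-y\|,\qquad \max f\le2N(f)\min f .
\end{equation}

\begin{lemma}\label{lem:rho}
If $\rho$ is regular, then $d\nu_\rho/d\nu$ is a density.
\end{lemma}

\begin{proof}
There are simple closed curves $\alpha_1,\dots,\alpha_k$ for which $\iota(x)=(\I(x,\alpha_j))_j$ is a piecewise linear embedding of $\MF$ in $\R^k$ \cite{FLP79,PH92}. Thus $\MF$ is a finite union of convex polyhedral cones in train-track charts, on each of which $\iota$ is linear and injective. By regularity and homogeneity, $\rho\circ\iota^{-1}$ is Lipschitz on the image of each cone. Points $z,z'$ of two given convex polyhedral cones lie within $O(|z-z'|)$ of a point common to both \cite{Hof52}. Hence $\rho\circ\iota^{-1}$ is Lipschitz on $\iota(\MF)$. Since $|\I(x,\alpha_j)-\I(y,\alpha_j)|\le\|\alpha_j\|\,\|x-y\|$, the positive function $\rho$ is Lipschitz on $\PMF$, and so is $\rho^{-w}$.
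\end{proof}

\section{Contraction of intersection functions}\label{sec:contraction}

By \eqref{eq:change}, the norm of a vector grows at most like $e^t$ along a geodesic. For a foliation followed backward in time, we show that the growth is strictly slower once its component along $F_+$ is removed.

\begin{proposition}\label{prop:contraction}
Let $K\subset\cQ_1$ be $\Mod$--compact and let $\tau>0$. There is $\kappa>0$ such that, for all $q\in K$ and $x\in\MF$, the vector $v=x-\I(x,F_-)F_+$ satisfies
\[
\|v\|_{X_0}\le e^{(1-2\kappa)\tau}\|v\|_{X_\tau}.
\]
\end{proposition}

\begin{proof}
Otherwise there are $q_j\in K$ and $x_j\in\MF$ with $v_j\ne0$ and $\|v_j\|_{X_0^j}/\|v_j\|_{X_\tau^j}\to e^\tau$, where the index $j$ marks objects attached to $q_j$. Scale $x_j$ so that $\|x_j\|_{X^j_0}=1$, and choose $y_j\in\MF$ with $\|y_j\|_{X_0^j}=1$ and $|v_j(y_j)|=\|v_j\|_{X_0^j}$. After applying mapping classes and passing to a subsequence, we may assume that $q_j\to q\in K$ and that $x_j$ and $y_j$ converge.

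We have $\|v_j\|_{X_0^j}\le\|v_j\|_{X_\tau^j}\|y_j\|_{X_\tau^j}$, so $\|y_j\|_{X_\tau^j}\to e^\tau$. Lemma~\ref{lem:equality} gives $y_j\to F_-$. Since $v_j(F_-^j)=0$,
\begin{equation}\label{eq:jump}
|v_j(y_j)-v_j(F_-^j)|=\|v_j\|_{X_0^j},
\end{equation}
although $y_j$ and $F_-^j$ both tend to $F_-$.

By continuity of $\I$, the left side of \eqref{eq:jump} tends to zero. Thus $v_j\to0$. It follows that $\I(x_j,F_-^j)\to1$, so both foliations $x_j$ and $\I(x_j,F_-^j)F_+^j$ tend to $F_+$. By Lemma~\ref{lem:linear}, $v_j\circ h$ is linear for large $j$. On a fixed ball around $h^{-1}(F_-)$ this function is $O(\|v_j\|_{X_0^j})$, and therefore so is its gradient. The left side of \eqref{eq:jump} is then $o(\|v_j\|_{X_0^j})$, a contradiction.
\end{proof}

\section{Good geodesics}\label{sec:good}

We now define the geodesics that we will use and show that their endpoints carry most of the mass of a density. We then attach mapping classes to them and prove two estimates for these classes.

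For $q\in\cQ_1$, let $\sys(q)$ be the length of a shortest saddle connection, and put $V(q)=\max\{1,1/\sys(q)\}$. The following statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:LD}
There are $\tau,b,C>0$ and a $\Mod$--compact set $K\subset\cQ_1$ with the following property. Let $q\in\cQ_1$, and let $k\ge0$ and $n\ge1$ be integers. The set of $s\in[0,1]$ for which at most half of the points $g_{j\tau}u_sq$, $k\le j<k+n$, lie in $K$ has Lebesgue measure at most
\[
C\,2^{-n/2}\big(1+e^{-bk\tau}V(q)\big).
\]
\end{proposition}

Fix these $\tau,b,K$ and the corresponding $\kappa$ from Proposition~\ref{prop:contraction}.

The map $\pi\colon\cQ\to\PMF$, $\pi(q)=[F_+(q)]$, is open and equivariant, so it is onto by minimality. Fix a compact set $\Omega\subset\cQ$ whose interior maps onto $\PMF$, and put $\Omega'=\bigcup_{|s|\le1}u_s\Omega$. By the product description of $\muMV$ and compactness, the push-forwards under $\pi$ of $\muMV|_\Omega$ and $\muMV|_{\Omega'}$ lie between two positive multiples of $\nu$. Choose $D_0$ so that the surfaces underlying $u_s\Omega'$, $0\le s\le1$, are within distance $D_0$ of $P$.

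\begin{notation}
Let $M,n$ be positive integers and put $R=4Mn\tau$. Statements involving them are asserted for $M$ sufficiently large and for $n$ sufficiently large in terms of $M$. The letter $C$ and the constants in $O(n)$ do not depend on $M$ or $n$. We write $A\prec B$ if $A\le e^{Cn}B$, and $A\asymp B$ if $A\prec B\prec A$.
\end{notation}

\begin{definition}
A differential $q\in\cQ_1$ is \emph{good} if $d_\cT(P,X_0)\le D_0$ and, for each integer $l$ with $M\le l<4M$, more than half of the points $g_{j\tau}q$, $ln\le j<(l+1)n$, lie in $K$.
\end{definition}

Thus $[R/4,R]$ is divided into $3M$ blocks of length $n\tau$, with one condition on each block. Nothing is required before time $R/4$, because a density may be concentrated on rays that begin with a long excursion.

\begin{lemma}\label{lem:cover}
Fix $D>0$ and let $M$ be large in terms of $D$. Suppose that a Borel set $E\subset\PMF$ contains no point $\pi(q)$ with $q$ good. Then every density with $N(f)\le e^{Dn}$ satisfies $\int_Ef\le e^{-n/3}\int f$.
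\end{lemma}

\begin{proof}
We average over horocycle arcs so short that $f$ changes by a bounded factor along them. Put $k_0=\lceil D/\tau\rceil n$ and $r=e^{-2k_0\tau}$, so that $rN(f)\le1$. For $q\in\Omega'$ and $s\in[0,1]$, \eqref{eq:shear} and \eqref{eq:N} give $f(\pi(u_{rs}q))\le Cf(\pi(q))$.

Let $\hat q$ be $q$ rescaled to area one. Then $g_{j\tau}u_{rs}\hat q=g_{(j-k_0)\tau}u_s(g_{k_0\tau}\hat q)$ and $V(g_{k_0\tau}\hat q)\le Ce^{k_0\tau}$. Apply Proposition~\ref{prop:LD} to $g_{k_0\tau}\hat q$ with $k=ln-k_0$, for each $M\le l<4M$. For large $M$ we have $bk\ge k_0$. Hence $u_{rs}\hat q$ is good for all $s$ outside a set of measure $CM2^{-n/2}$. By invariance of $\muMV$,
\begin{align*}
\int_Ef&\le C\int_\Omega(f\mathbf 1_E)(\pi(q))\,d\muMV
\le C\int_{\Omega'}\int_0^1(f\mathbf 1_E)(\pi(u_{rs}q))\,ds\,d\muMV\\
&\le CM2^{-n/2}\int_{\Omega'}f(\pi(q))\,d\muMV\le CM2^{-n/2}\int f .
\end{align*}
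Since $\frac12\log2>\frac13$, the lemma follows.
\end{proof}

\subsection*{Estimates along a good geodesic}

\begin{lemma}\label{lem:good}
There is a constant $C_0$ such that, if $q$ is good, $R/4\le s\le t\le R$ and $x\in\MF$, then
\begin{itemize}
\item[(a)] $X_t$ is within distance $C_0n$ of the orbit $\Mod\cdot P$;
\item[(b)] $\|x\|_{X_t}\prec e^t\,\I(x,F_+)+e^{-t}\,\I(x,F_-)$;
\item[(c)] $\|x-\I(x,F_-)F_+\|_{X_s}\prec e^{(1-\kappa)(t-s)}\|x\|_{X_t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $g_tq\in K$. Then the distance in (a) is bounded. Also, (b) holds with a bounded factor, by compactness and because the two foliations of a differential fill. Every $t\in[R/4,R]$ is within $n\tau$ of such a time, which proves (a) and (b).

The vector $v=x-\I(x,F_-)F_+$ does not change when $q$ is replaced by $g_{j\tau}q$. Use Proposition~\ref{prop:contraction} on the steps $[j\tau,(j+1)\tau]$ with $g_{j\tau}q\in K$, and \eqref{eq:change} elsewhere. Going backward across a whole block then multiplies the norm of $v$ by at most $e^{(1-\kappa)n\tau}$. Whole blocks cover all of $[s,t]$ except for a length of at most $2n\tau$. Finally, $\|v\|_{X_t}\le2\|x\|_{X_t}$ by \eqref{eq:MK}.
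\end{proof}

For $\gamma\in\Mod$ and $x\in\PMF$, define
\[
\lambda_\gamma(x)=\|\gamma\|\,\|\gamma^{-1}x\|\ge1 .
\]
By \eqref{eq:action}, $\lambda_\gamma^{-w}$ is the spike $\gamma_*1$ scaled to have height one. If $q$ is good and $d_\cT(\gamma P,X_R)=O(n)$, then
\begin{equation}\label{eq:lambda}
\|\gamma\|\asymp e^R,\qquad\lambda_\gamma(x)\asymp e^R\|x\|_{X_R},\qquad\lambda_\gamma(\pi(q))\prec1 .
\end{equation}
Call $\gamma$ \emph{good} if $d_\cT(\gamma P,X_R)\le C_0n$ for some good $q$. There are finitely many good mapping classes. For each, choose one such $q$, write $X_t^\gamma$ for its geodesic, and put $a_\gamma=\pi(q)$.

\begin{lemma}\label{lem:local}
If $\gamma$ is good, then $\|x-a_\gamma\|\prec e^{-\kappa R/4}\lambda_\gamma(x)^{1/3}$ for all $x\in\PMF$.
\end{lemma}

\begin{proof}
Let $v=x-\I(x,F_-)F_+$. Lemma~\ref{lem:good}(c) and \eqref{eq:lambda} give
\[
\|v\|\prec e^{R/4}\|v\|_{X_{R/4}}\prec e^{-3\kappa R/4}\lambda_\gamma(x).
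\]
We have $v=x-ca_\gamma$ for some $c\ge0$, and $|1-c|\le\|v\|$. Hence $\|x-a_\gamma\|\le\min\{1,2\|v\|\}\le(2\|v\|)^{1/3}$.
\end{proof}

The next lemma is the only form of hyperbolicity that we need.

\begin{lemma}\label{lem:fellow}
Let $\gamma,\gamma'$ be good and let $1\le\lambda\le e^{4R/3}$. Suppose that $\lambda_\gamma(x)\le\lambda$ and $\lambda_{\gamma'}(x)\le\lambda$ for some $x\in\PMF$. Then, for $t=R-\frac12\log\lambda$,
\[
d_\cT(X_t^\gamma,X_t^{\gamma'})=O(n),\qquad\text{and consequently}\qquad\|\gamma^{-1}\gamma'\|\prec\lambda .
\]
\end{lemma}

\begin{proof}
Let $X_t$ and $F_\pm$ belong to $\gamma$, and put $Y=X_t^{\gamma'}$. Note that $t\ge R/3$. By \eqref{eq:MK} and \eqref{eq:lambda},
\[
\I(x,F_+)\le e^{-R}\|x\|_{X_R}\prec e^{-2t},\qquad \I(x,F_-)\le\|x\|_{X_0}\prec1 .
\]
Lemma~\ref{lem:good}(b) gives $\|x\|_{X_t}\prec e^{-t}$. In the same way, $\|x\|_Y\prec e^{-t}$.

Put $v=x-\I(x,F_-)F_+$ and $s=t-Hn$, where the constant $H$ is chosen below. We have $s\ge R/4$ once $M\ge3H/\tau$. Lemma~\ref{lem:good}(c) gives $\|v\|_{X_s}\prec e^{-s-\kappa Hn}$. Combine this with \eqref{eq:change} and Lemma~\ref{lem:good}(b). For all $y\in\MF$ we get
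\[
\|v\|\le\delta,\qquad
|v(y)|\le\|v\|_{X_s}\|y\|_{X_s}\le\delta\big(\I(y,F_+)+e^{-2s}\,\I(y,F_-)\big),
\]
where $\delta=e^{(C-\kappa H)n}$ and $C$ does not depend on $H$. Fix $H$, independently of $M$ and $n$, so that $\delta\le e^{-D_0}/4$. Since $\|x\|=1$ and $\|F_+\|\le e^{D_0}$, the first bound gives $\I(x,F_-)\ge e^{-D_0}/2$. Since $v(y)=\I(x,y)-\I(x,F_-)\,\I(y,F_+)$, the second then gives
\[
\tfrac14e^{-D_0}\,\I(y,F_+)\le\I(x,y)+e^{-2s}\,\I(y,F_-).
\]

Now let $\|y\|_Y=1$. Then $\I(x,y)\le\|x\|_Y\prec e^{-t}$ and $\I(y,F_-)\le\|y\|_{X_0}\prec e^t$. The last display yields $\I(y,F_+)\prec e^{-t}$, and Lemma~\ref{lem:good}(b) yields $\|y\|_{X_t}\prec1$. By Kerckhoff's formula, $d_\cT(X_t,Y)=O(n)$. Therefore $d_\cT(\gamma P,\gamma'P)\le2(R-t)+O(n)$.
\end{proof}

\section{Decomposition of a density}\label{sec:spikes}

We select good mapping classes whose spikes have a controlled sum, and build a partition of unity from them. Cutting a density along this partition gives the step that will be iterated.

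\subsection*{A family of spikes}

\begin{lemma}\label{lem:family}
There are a set $G$ of good mapping classes with $\#G\prec e^{wR}$ and a number $\Lambda=e^{Cn}\ge2$ such that
\begin{itemize}
\item[(a)] for every good $q$, some $\gamma\in G$ has $\lambda_\gamma(\pi(q))\le\Lambda$;
\item[(b)] $\sum_{\gamma\in G}\lambda_\gamma(x)^{1/3-w}\le\Lambda$ for every $x\in\PMF$.
\end{itemize}
\end{lemma}

\begin{proof}
Define the shadow $\cO_\gamma=\{\lambda_\gamma\le2\}$. Choose $z_0\in\PMF$ with $\|\gamma z_0\|=\|\gamma\|$. If $z\in\PMF$ and $\|z-z_0\|\le\frac12$, then $\lambda_\gamma([\gamma z])=\|\gamma\|/\|\gamma z\|\le2$. Balls of radius $\frac12$ have $\nu$--measure bounded below, so for good $\gamma$,
\[
\nu(\cO_\gamma)\ge\int_{\|z-z_0\|\le1/2}\|\gamma z\|^{-w}\,d\nu(z)\succ e^{-wR}.
\]
Let $G$ be a maximal set of good mapping classes with pairwise disjoint shadows. Then $\#G\prec e^{wR}$.

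If $q$ is good, then Lemma~\ref{lem:good}(a) provides a good $\gamma'$ with $d_\cT(\gamma'P,X_R)\le C_0n$. Its shadow meets that of some $\gamma\in G$. Lemma~\ref{lem:fellow} gives $d_\cT(\gamma P,X_R)=O(n)$, and (a) follows from \eqref{eq:lambda}.

For (b), fix $x$ and put $G_\lambda=\{\gamma\in G:\lambda_\gamma(x)\le\lambda\}$. Suppose that $1\le\lambda\le e^{4R/3}$, and let $t=R-\frac12\log\lambda$. By Lemmas~\ref{lem:fellow} and~\ref{lem:good}(a), a single orbit point $\beta P$ is within $O(n)$ of $X_t^\gamma$ for all $\gamma\in G_\lambda$. For such $\gamma$ and $z\in\cO_\gamma$ we have $\|\beta^{-1}z\|\prec e^{R-t}\|z\|_{X_R^\gamma}\prec e^{-t}$. Since the shadows are disjoint,
\[
1=\int\|\beta^{-1}z\|^{-w}\,d\nu(z)\succ\#G_\lambda\cdot e^{wt}e^{-wR}=\#G_\lambda\cdot\lambda^{-w/2}.
\]
If $\lambda>e^{4R/3}$, then $\#G_\lambda\prec e^{wR}\le\lambda^{3w/4}$. Thus $\#G_\lambda\prec\lambda^{3w/4}$ for all $\lambda\ge1$. Summing over dyadic ranges of $\lambda_\gamma(x)$ and using $w\ge2$, we obtain
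\[
\sum_{\gamma\in G}\lambda_\gamma(x)^{1/3-w}\prec\sum_{k\ge0}2^{k(1/3-w/4)}\prec1 .\qedhere
\]
\end{proof}

\subsection*{A partition of unity}
Order $G$ arbitrarily, and write $r_+=\max\{r,0\}$. For $\gamma\in G$, define
\[
\theta_\gamma=\min\Big\{1,\Big(\frac{2\Lambda}{\lambda_\gamma}-1\Big)_+\Big\},\qquad
\chi_\gamma=\Big(\theta_\gamma-\max_{\gamma'<\gamma}\theta_{\gamma'}\Big)_+ ,
\]
where an empty maximum is zero. The function $\chi_\gamma$ vanishes where $\lambda_\gamma\ge2\Lambda$. The sum
\[
\Theta=\sum_{\gamma\in G}\chi_\gamma=\max_{\gamma\in G}\theta_\gamma
\]
takes values in $[0,1]$, and by Lemma~\ref{lem:family}(a) it equals $1$ at $\pi(q)$ for every good $q$. We make each piece positive by adding a small spike:
\[
\psi_\gamma=\chi_\gamma+\eta\,\lambda_\gamma^{-w},\qquad\text{where }\epsilon=e^{-n}\text{ and }\eta=\epsilon/\Lambda .
\]

\begin{lemma}\label{lem:pieces}
There is $C_1>0$, independent of $M$ and $n$, such that $N(\gamma^{-1}_*\psi_\gamma)\le e^{C_1n}$ for all $\gamma\in G$.
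\end{lemma}

\begin{proof}
By \eqref{eq:action},
\begin{equation}\label{eq:pullback}
\|\gamma\|^w(\gamma_*^{-1}\psi_\gamma)(z)=(\lambda_\gamma^w\psi_\gamma)([\gamma z])
=\eta+\big(\min\{\lambda_\gamma,2\Lambda\}^w\chi_\gamma\big)([\gamma z]).
\end{equation}
In the definition of $\chi_\gamma$ we may discard every $\gamma'$ with $\theta_\gamma\theta_{\gamma'}\equiv0$. Let $\gamma'$ be one of the remaining elements, or $\gamma$ itself, and put $\beta=(\gamma')^{-1}\gamma$. Lemma~\ref{lem:fellow} with $\lambda=2\Lambda$ gives $\|\beta\|\prec1$. Now
\[
\frac1{\lambda_{\gamma'}([\gamma z])}=\frac{\|\gamma z\|/\|\gamma'\|}{\|\beta z\|}.
\]
As functions of $z\in\PMF$, the numerator and denominator are $\|\beta\|$--Lipschitz. The numerator is at most $\|\beta\|$, and the denominator is at least $1/\|\beta\|$. So the quotient has Lipschitz constant $\prec1$.

Since $\Lambda\prec1$, the same holds for $\theta_{\gamma'}([\gamma z])$ and for $\min\{\lambda_\gamma([\gamma z]),2\Lambda\}^w$. It holds for $\chi_\gamma([\gamma z])$ because taking a maximum does not increase Lipschitz constants. Thus \eqref{eq:pullback} has Lipschitz constant $\prec1$, while its minimum is at least $\eta\succ1$.
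\end{proof}

\subsection*{The inductive step}

\begin{proposition}\label{prop:step}
There are $A,L_0>1$ such that every density $f$ with $L=N(f)\ge L_0$ is a finite sum
\[
f=f_0+\sum_{\gamma\in G}\gamma_*f_\gamma,
\]
where $G\subset\Mod$, the functions $f_0$ and $f_\gamma$ are densities, and
\[
N(f_\gamma)\le L^{1/2},\qquad\|\gamma\|\le L^A,\qquad N(f_0)\le L^A,\qquad\int f_0\le L^{-1/A}\int f .
\]
\end{proposition}

\begin{proof}
Put $D=3C_1$ and $n=\lceil(\log L)/D\rceil$. Then $L\le e^{Dn}$, and $e^{C_1n}\le L^{1/2}$ for large $L$. Now fix $M$ so large that all the preceding lemmas hold, Lemma~\ref{lem:cover} with this $D$, and that Lemma~\ref{lem:local} gives $e^{Dn}\|x-a_\gamma\|\le\eta\,\lambda_\gamma(x)^{1/3}$. This is possible because $\kappa R/4=\kappa\tau Mn$. By \eqref{eq:N},
\[
\Big|\frac{f(a_\gamma)}{f(x)}-1\Big|\le\eta\,\lambda_\gamma(x)^{1/3}\qquad(\gamma\in G,\ x\in\PMF).
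\]
Where $\chi_\gamma\ne0$, the right side is at most $\eta(2\Lambda)^{1/3}\le\epsilon$. Everywhere, $f(a_\gamma)\le2\lambda_\gamma(x)^{1/3}f(x)$. With Lemma~\ref{lem:family}(b), these two bounds give
\[
\Big|\sum_{\gamma\in G}f(a_\gamma)\chi_\gamma-\Theta f\Big|\le\epsilon f,\qquad
0\le\sum_{\gamma\in G}f(a_\gamma)\,\eta\,\lambda_\gamma^{-w}\le2\epsilon f .
\]
Therefore $\Sigma=\sum_\gamma f(a_\gamma)\psi_\gamma$ satisfies $(\Theta-\epsilon)f\le\Sigma\le(1+3\epsilon)f$. Define
\[
f_\gamma=(1-4\epsilon)f(a_\gamma)\,\gamma_*^{-1}\psi_\gamma,\qquad f_0=f-(1-4\epsilon)\Sigma .
\]
These functions give a decomposition of $f$ of the required form, and
\[
\epsilon f\le f_0\le(1-\Theta+5\epsilon)f .
\]

Lemma~\ref{lem:pieces} gives $N(f_\gamma)\le L^{1/2}$. Lemma~\ref{lem:cover}, applied to $E=\{\Theta<1\}$, gives $\int f_0\le(e^{-n/3}+5e^{-n})\int f$. Each $\lambda_\gamma$ is $\|\gamma\|^2$--Lipschitz, so $\Lip\psi_\gamma\prec e^{2R}$ and $\Lip\Sigma\prec e^{(w+2)R}\max f$. Together with \eqref{eq:N} and $f_0\ge\epsilon f$, this gives $N(f_0)\prec e^{(w+2)R}$. Finally, $\|\gamma\|\prec e^R$. Since $M$ is fixed, both $R$ and $n$ are comparable to $\log L$, and the remaining three bounds hold for a suitable $A$.
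\end{proof}

\section{Construction of the measure}\label{sec:measure}

We iterate Proposition~\ref{prop:step} to write any density as a positive combination of translates of any other. Stationarity is then a special case. Eskin and Rafi also note a two-measure version of their theorem.

\begin{theorem}\label{thm:two}
Let $\phi$ be a density. There is $a>0$ such that every density $f$ can be written in $L^1(\nu)$ as
\[
f=\sum_{\gamma\in\Mod}\mu(\gamma)\,\gamma_*\phi,\qquad\text{with }\mu\ge0\text{ and }\sum_{\gamma\in\Mod}\mu(\gamma)\|\gamma\|^a<\infty .
\]
\end{theorem}

\begin{proof}
Assume $\int\phi=1$. We claim that there are $a,\sigma>0$ and $\vartheta<1$ such that every density $f$ has a finite decomposition
\begin{equation}\label{eq:drift}
f=c\,\phi+\sum_j(\gamma_j)_*f_j,\qquad
\sum_j\|\gamma_j\|^aN(f_j)^\sigma\!\int\! f_j\le\vartheta\,N(f)^\sigma\!\int\! f,
\end{equation}
where $c\ge0$ and the $f_j$ are densities. To prove this, normalize $\int f=1$. Put $\sigma_0=A^{-2}$, and choose $L_1\ge L_0$ with $L_1^{-\sigma_0/4}\le\frac14$. We will take $\sigma\le\sigma_0$ and $a=\sigma/(4A)$.

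Suppose first that $L=N(f)\ge L_1$. Use Proposition~\ref{prop:step}, with $c=0$ and with the identity as the mapping class of $f_0$. Set $p_j=\int f_j$ and $Z_j=\|\gamma_j\|^{1/(4A)}N(f_j)/L$. Then $\sum p_j=1$ and
\[
\sum_jp_jZ_j^{\sigma_0}\le L^{-\sigma_0/4}+L^{-1/A}L^{(A-1)\sigma_0}=L^{-\sigma_0/4}+L^{-\sigma_0}\le\tfrac12 .
\]
By Jensen's inequality, $\sum p_jZ_j^\sigma\le2^{-\sigma/\sigma_0}$. This is \eqref{eq:drift} for any $\vartheta\ge2^{-\sigma/\sigma_0}$.

Suppose next that $N(f)<L_1$, so that $\min f\ge1/(2L_1)$ by \eqref{eq:N}. Define $c>0$ by $c\max\{\max\phi,\Lip\phi\}=1/(4L_1)$. Then $f_1=f-c\phi$ is a density with $N(f_1)\le3L_1$ and $\int f_1=1-c$. With $\gamma_1$ the identity, \eqref{eq:drift} holds for any $\vartheta\ge(1-c)(3L_1)^\sigma$. This number is less than $1$ when $\sigma$ is small, which proves the claim.

Apply \eqref{eq:drift} to $f$, then to each $f_j$, and so on. Since $\|\gamma\gamma'\|\le\|\gamma\|\|\gamma'\|$, after $k$ rounds we have
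\[
f=\sum_\gamma\mu_k(\gamma)\,\gamma_*\phi+\sum_j(\gamma_{k,j})_*f_{k,j},\qquad
\sum_j\|\gamma_{k,j}\|^aN(f_{k,j})^\sigma\!\int\! f_{k,j}\le\vartheta^kN(f)^\sigma\!\int\! f ,
\]
where $0=\mu_0\le\mu_1\le\cdots$. As $\|\gamma\|\ge1$ and $N\ge1$, the second sum in the expression for $f$ tends to zero in $L^1(\nu)$. The next round adds, for each $j$, a mass of at most $\int f_{k,j}$ at $\gamma_{k,j}$. Hence
\[
\sum_\gamma\big(\mu_{k+1}(\gamma)-\mu_k(\gamma)\big)\|\gamma\|^a\le\vartheta^kN(f)^\sigma\int f .
\]
The limit $\mu=\lim\mu_k$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rho}, $\phi=d\nu_\rho/d\nu$ is a density. Let $\mu'$ give equal positive weights to the elements of a finite symmetric generating set of $\Mod$. Choose the weights so small that $f=\phi-\sum_\gamma\mu'(\gamma)\gamma_*\phi$ is positive. Apply Theorem~\ref{thm:two} to $f$, and let $\mu$ be the sum of the resulting measure and $\mu'$. Then $\phi=\sum_\gamma\mu(\gamma)\gamma_*\phi$, that is, $\nu_\rho=\mu*\nu_\rho$. Integrating shows that $\mu$ is a probability measure.

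Since $\|\gamma\|^a=e^{a\,d_\cT(P,\gamma P)}$, the exponential moment is finite at $P$. By the triangle inequality it is finite at every base point, with the same $a$. The support of $\mu$ generates $\Mod$ as a semigroup, so it is non-elementary. Uniqueness follows from the theorem of Kaimanovich and Masur quoted in the introduction.
\end{proof}

\appendix

\section{Large deviation for horocycles}\label{app}

We deduce Proposition~\ref{prop:LD} from the following inequality. The deduction is a standard supermartingale argument; compare \cite{Ath06} and \cite[Appendix~A]{ER26}.

\begin{theorem}[Eskin--Masur \cite{EM01}, Athreya \cite{Ath06}]\label{thm:EM}
There are $B\ge1$ and $b>0$ such that, for all $q\in\cQ_1$ and $t\ge0$,
\[
\int_0^1V(g_tu_sq)\,ds\le Be^{-bt}V(q)+B .
\]
\end{theorem}

This form is in \cite[Lemmas~6.2 and~6.4]{AG13}, where it is proved on translation surfaces with marked points, for a function comparable to $V^{1+\delta}$ with $\delta>0$ small. Passing to the orienting double cover and applying Jensen's inequality gives the statement above.

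\begin{proof}[Proof of Proposition~\ref{prop:LD}]
Choose $\tau$ so that $m=e^{2\tau}$ is an integer and $2Be^{-b\tau}\le\frac18$. Let $K=\{V\le64B\}$. This set is $\Mod$--compact, because a lower bound on the lengths of saddle connections defines a compact subset of the stratum in moduli space.

Choose $s\in[0,1]$ uniformly. Its base-$m$ digits $d_1,d_2,\dots$ are independent and uniform. Define a Markov chain by $q_0=q$ and $q_j=g_\tau u_{d_j/m}\,q_{j-1}$. By induction, $g_{j\tau}u_sq=u_{s_j}q_j$, where $s_j$ is the fractional part of $m^js$. So $V(q_j)$ and $V(g_{j\tau}u_sq)$ differ by a factor of at most $2$. For $W=V+2B$, Theorem~\ref{thm:EM} therefore gives
\[
\EE\,W(q_k)\le4B\big(1+e^{-bk\tau}V(q)\big),\qquad
\EE\big[W(q_{j+1})\mid d_1,\dots,d_j\big]\le\tfrac18V(q_j)+4B .
\]
The last expression is always at most $2W(q_j)$, and it is at most $W(q_j)/4$ when $V(q_j)>32B$. Put $\omega_j=4$ if $V(q_j)>32B$, and $\omega_j=\frac12$ otherwise. Conditioning successively, we get
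\[
\EE\big[\omega_k\cdots\omega_{k+n-1}\,W(q_{k+n})\big]\le\EE\,W(q_k).
\]
If $g_{j\tau}u_sq\notin K$, then $\omega_j=4$. On the event in the proposition, the product of the $\omega_j$ is thus at least $4^{n/2}2^{-n/2}=2^{n/2}$. Since $W\ge1$, Markov's inequality completes the proof.
\end{proof}

\end{document}
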